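\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Dual Shearlet Frames, Compact Support and the Refinable Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

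\begin{abstract}
Compactly supported shearlet frames are widely used, but none was known to have a dual frame which is again a shearlet system. We determine to what extent compact support and shearlet duality can coexist. In every dimension we construct cone-adapted shearlet frames with finitely many compactly supported $C^\infty$ generators and with explicit bandlimited dual shearlet frames. We then prove that the two systems of a dual pair can never both be compactly supported. This holds without any regularity assumption, for any finite number of generators and for arbitrary sampling constants. The proof shows that such a pair would have a finitely generated refinable structure, and that no such structure exists.
\end{abstract}

\keywords{Shearlets, dual frames, compact support, homogeneous and nonhomogeneous affine systems, refinable structure}
\subjclass[2020]{42C40, 42C15}
\maketitle

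\section{Introduction and Motivations}

Han \cite{han17} links homogeneous dual framelets to nonhomogeneous ones and to the refinable structure, provided that a shift-invariant space spanned by coarse dilates is finitely generated. For wavelets this structure supplies compactly supported dual pairs in abundance \cite{dh04,dhrs03}. Wavelets have only a bounded number of directions. Shearlets are affine systems whose number of directions grows with the scale, and this gives them nearly optimal approximation of images with edges \cite{kl11}. In this paper we study how much of the duality theory survives for shearlets.

Throughout, $d\ge2$, $z=(t,x)\in\R\times\R^{d-1}$, $|\cdot|$ is the maximum norm, and $\wh f(\xi):=\int f(z)e^{-2\pi iz\cdot\xi}dz$ with $\xi=(\xi_1,\xi')$. Fix rational numbers $a>b>1$, and put $\kappa:=a/b$ and $A:=\operatorname{diag}(a,b,\dots,b)$. Given constants $\sigma,c_1,c_2>0$, define
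\begin{equation}\label{atom}
\begin{split}
M_{j,k}(t,x)&:=(a^jt+\sigma b^jk\cdot x,\;b^jx),\\
\psi_{j,k,m}(z)&:=(\det A)^{j/2}\psi\big(M_{j,k}z-(c_1m_1,c_2m')\big)
\end{split}
\end{equation}
for $j\in\Z$, $k\in\Z^{d-1}$ and $m=(m_1,m')\in\Z^d$.

A \emph{shearlet family with axis $1$} is a set $\{\psi_{j,k,m}: j\ge0,\ k\in I_j,\ m\in\Z^d\}$ with $\psi\in L_2(\R^d)$. We call $j$ the level. Families with axis $p$ are obtained by interchanging the first and the $p$th coordinates. We consider three kinds of families.
\begin{itemize}
\item An \emph{interior family} has $I_j=\{k:|k|\le K_j\}$ with $K_j\asymp\kappa^j$ as $j\to\infty$.
\item A \emph{boundary family} has $|k|\asymp\kappa^j$ on $I_j$, has $\#I_j=o(\kappa^{(d-1)j})$, and satisfies the shearlet admissibility condition
\begin{equation}\label{adm}
\int_{\R^d}(1+|\eta_1|^{-d})|\wh\psi(\eta)|^2d\eta<\infty.
\end{equation}
Such families allow a separate treatment of the seams between the frequency cones.
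\item A \emph{low-pass family} consists of the translates of one function in $L_2(\R^d)$ along a lattice. It has level $0$.
\end{itemize}
A \emph{(cone-adapted) shearlet system} $\cS$ is a finite union of such families. Each family has its own axis, generator and constants. Let $\tilde\cS$ be a shearlet system obtained from $\cS$ by changing only the generators, and let $g\mapsto\tilde g$ be the induced bijection. We call $(\tilde\cS,\cS)$ a \emph{dual pair} if both systems are Bessel sequences and
\begin{equation}\label{dual}
\la f_1,f_2\ra=\sum_{g\in\cS}\la f_1,\tilde g\ra\la g,f_2\ra,\qquad f_1,f_2\in L_2(\R^d).
\end{equation}
Both systems are then frames. Splitting the levels into residue classes shows that the definition also covers dilations $a,b$ having rational powers. In particular, it covers the scalings $\operatorname{diag}(2^j,2^{j/2})$ of \cite{kkl12} and $\operatorname{diag}(2^j,2^{\lfloor j/2\rfloor})$ of \cite{kl16}.

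Bandlimited tight shearlet frames are classical \cite{gkl06}; see \cite{hz15} for a systematic study and \cite{gro13} for duals of bandlimited shearlet frames. Compactly supported shearlet frames were constructed by Kittipoom, Kutyniok and Lim \cite{kkl12}. They are not tight, and they are inverted by iteration \cite{kll12}. Kutyniok and Lim \cite{kl16} point out the lack of an explicit dual as an open problem. They obtain one for a modified system with infinitely many generators, and their dual is not a shearlet system. The compactly supported tight systems of \cite{gro11} and \cite{hks11} have continuous parameters and adaptively chosen filters, respectively. Houska \cite{hou12} showed that shearlet scaling functions with mild decay or regularity do not exist. This excludes one method of construction, but it does not exclude dual pairs.

Our first result says that one side of a dual pair can be compactly supported.

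\begin{theorem}\label{thm:yes}
Let $b,\kappa\ge2$ and $n\ge d$ be integers, and let $\sigma=c_1=c_2=1$. There exist $\psi^1,\dots,\psi^s\in C_c^\infty(\R^d)$, each with $n$ vanishing moments in the variable $t$, with the following property. Let $\cS$ consist of the functions
\[
\psi^\ell_{j,k,m},\qquad 1\le\ell\le s,\quad j\ge0,\quad |k|\le\kappa^j,\quad m\in\Z^d,
\]
taken along each of the $d$ axes, and of finitely many suitable low-pass families with generators in $C_c^\infty(\R^d)$. Then $\cS$ belongs to a dual pair $(\tilde\cS,\cS)$ in which all the generators of $\tilde\cS$ are bandlimited. The dual generators used for $|k|<\kappa^j$ are $O(|z|^{-n})$ as $|z|\to\infty$.
\end{theorem}

Our second result says that the other side cannot.

\begin{theorem}\label{thm:no}
Let $d\ge2$ and let $a>b>1$ be rational. There is no dual pair of shearlet systems in $L_2(\R^d)$ in which all the generators of both systems have compact support.
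\end{theorem}

For wavelets, passing from tight frames to dual pairs, adding generators, oversampling and giving up smoothness all create freedom. Theorem~\ref{thm:no} shows that for shearlets these measures fail even in combination. We note two limits of our results. The number $s$ in Theorem~\ref{thm:yes} is large, and we do not claim that the frames of \cite{kkl12} themselves have shearlet duals. Theorem~\ref{thm:no} concerns nonhomogeneous systems, and its proof uses this in an essential way.

Several ideas below come from wavelet theory. Telescoping quasi-interpolation operators underlies the oblique extension principle \cite{dh04,dhrs03}. The passage from nonhomogeneous to homogeneous systems follows \cite{han12}, and the averaging of almost periodic functions follows \cite{hlw02}. That compact support can force finite generation goes back to Lemari\'e-Rieusset \cite{lem92}. Normalized ranks of finite sections are a standard tool for group rings \cite{elek03}.

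Section~2 proves Theorem~\ref{thm:yes}. Section~3 links a compactly supported dual pair to a homogeneous system. Section~4 establishes a uniform rank bound for such a pair. Section~5 derives the refinable structure from this bound and proves Theorem~\ref{thm:no}.

\section{Compactly Supported Shearlet Frames with Shearlet Duals}

In this section $\sigma=c_1=c_2=1$, and $b,\kappa$ are integers. Write $s(\xi):=\xi'/\xi_1$. Then $M_{j+1,\kappa k+e}=M_{1,e}M_{j,k}$, and $\eta=M_{j,k}^{-\tp}\xi$ satisfies $\eta_1=a^{-j}\xi_1$ and $s(\eta)=\kappa^js(\xi)-k$. We need a standard Bessel estimate.

\begin{lemma}\label{lem:bessel}
If $|\wh\psi(\eta)|\le C|\eta_1|^d(1+|\eta_1|)^{-d-2}(1+|\eta'|)^{-d}$, then the set of all $\psi_{j,k,m}$ is a Bessel sequence.
\end{lemma}

\begin{proof}
The sum $\sum_{\alpha\in\Z^d}|\wh\psi(\cdot+\alpha)|$ is bounded. By Parseval's identity and the Cauchy--Schwarz inequality,
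\[
\sum_m|\la f,\psi_{j,k,m}\ra|^2\le C\int|\wh f(\xi)|^2|\wh\psi(M_{j,k}^{-\tp}\xi)|\,d\xi.
\]
With $\lambda=a^{-j}\xi_1$, we have $\sum_k|\wh\psi(M_{j,k}^{-\tp}\xi)|\le C(|\lambda|+|\lambda|^d)(1+|\lambda|)^{-d-2}$. The sum of these bounds over $j$ is bounded in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
For $\varphi\in C_c^\infty(\R^d)$ put $Z_\eta\varphi:=\sum_{m\in\Z^d}e^{2\pi i\eta\cdot m}\varphi(\cdot-m)$. If $\theta:=\ol{\wh{\tilde\varphi}}$ and $\wh f$ are bounded and compactly supported, then
\begin{equation}\label{plane}
\sum_m\la f,\tilde\varphi_{j,k,m}\ra\varphi_{j,k,m}(z)=\int\wh f(\xi)\,\theta(\eta)\,(Z_\eta\varphi)(M_{j,k}z)\,d\xi,\qquad\eta=M_{j,k}^{-\tp}\xi.
\end{equation}
It therefore suffices to reconstruct plane waves.

Let $N:=2n+1$. Define $\phi\in C_c^\infty(\R^d)$ by $\wh\phi(\eta)=\wh{\phi_0}(\eta)\prod_p(\sin(\pi\eta_p)/(\pi\eta_p))^N$, where $\phi_0\in C_c^\infty(\R^d)$ is chosen so that $\wh\phi(\eta)=1+O(|\eta|^N)$. By Poisson summation,
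\begin{equation}\label{sf}
(Z_\eta\phi)(z)=e^{2\pi i\eta\cdot z}+O(|\eta|^N)\qquad\text{as $\eta\to0$, uniformly in $z$.}
\end{equation}
Choose the following smooth compactly supported functions:
\begin{itemize}
\item $\chi$ on $\R$, equal to $1$ near $0$ and supported in $[-\frac1{2a},\frac1{2a}]$;
\item $\omega\ge0$, supported in $(-1,1)^{d-1}$, with $\sum_k\omega(\cdot-k)=1$;
\item $\beta$ on $\R^d$, with $\sum_m\beta(\cdot-m)=1$.
\end{itemize}
For $\xi_1\ne0$ let
\[
p_j(\xi,z):=\sum_k\chi(\eta_1)\,\omega(s(\eta))\,(Z_\eta\phi)(M_{j,k}z),\qquad\eta=M_{j,k}^{-\tp}\xi.
\]
In the nonzero terms we have $|\eta|=a^{-j}|\xi_1|$. By \eqref{sf}, $p_j(\xi,z)\to e^{2\pi i\xi\cdot z}$ as $j\to\infty$, uniformly for all $z$ and bounded $\xi$.

For $e\in\Z^{d-1}$ with $|e|\le\kappa$, define
\[
u^e_\eta(z):=\chi(\eta_1/a)\,\big(Z_{M_{1,e}^{-\tp}\eta}\phi\big)(M_{1,e}z)-\chi(\eta_1)\,(Z_\eta\phi)(z).
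\]
Multiplying the partitions of unity at levels $j$ and $j+1$ gives
\begin{equation}\label{tele}
p_{j+1}(\xi,z)-p_j(\xi,z)=\sum_k\omega(s(\eta))\sum_{|e|\le\kappa}\omega(\kappa s(\eta)-e)\,u^e_\eta(M_{j,k}z),\qquad\eta=M_{j,k}^{-\tp}\xi.
\end{equation}
Since $M_{1,e}$ is an integer matrix, $u^e_\eta(z+m)=e^{2\pi i\eta\cdot m}u^e_\eta(z)$ for $m\in\Z^d$. Hence $u^e_\eta=Z_\eta(\beta u^e_\eta)$.

Only finitely many of the functions $\beta\,\phi(\cdot-m)$ and $\beta\,\phi(M_{1,e}\cdot-m)$ are nonzero. Let $f_1,\dots,f_s$ be a basis of their span. Then $\beta u^e_\eta=\sum_\ell r^e_\ell(\eta)f_\ell$ with smooth coefficients $r^e_\ell$ that vanish for $|\eta_1|\ge1/2$. By \eqref{sf}, $u^e_\eta=O(|\eta|^N)$, and therefore $r^e_\ell(\eta)=O(|\eta|^N)$.

Let $\nabla f(t,x):=f(t,x)-f(t-1,x)$, and define
\[
\psi^\ell:=\nabla^nf_\ell,\qquad
\ol{\wh{\tilde\psi^\ell}(\eta)}:=\theta_\ell(\eta):=\frac{\omega(s(\eta))}{(1-e^{-2\pi i\eta_1})^n}\sum_{|e|\le\kappa}\omega(\kappa s(\eta)-e)\,r^e_\ell(\eta).
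\]
The function $\theta_\ell$ is supported in $\{|\eta'|\le|\eta_1|\le1/2\}$ and is smooth away from the origin. Its derivatives of order $q$ are $O(|\eta|^{n+1-q})$. So $\theta_\ell\in C^n$ and $\tilde\psi^\ell(z)=O(|z|^{-n})$. Lemma~\ref{lem:bessel} applies to both $\psi^\ell$ and $\tilde\psi^\ell$.

As $Z_\eta\nabla f=(1-e^{-2\pi i\eta_1})Z_\eta f$, the right side of \eqref{tele} equals $\sum_{k,\ell}\theta_\ell(\eta)(Z_\eta\psi^\ell)(M_{j,k}z)$. Put $\ol{\wh{\tilde\phi}(\eta)}:=\chi(\eta_1)\omega(s(\eta))$. Let $\wh f$ be bounded with compact support in the cone $\{|\xi'|\le|\xi_1|\}$. Only shears $|k|\le\kappa^j$ then contribute at level $j$. Summing over $j$ and using \eqref{plane}, we get
\[
f=\sum_{|k|\le1}\sum_m\la f,\tilde\phi_{0,k,m}\ra\phi_{0,k,m}+\sum_{\ell=1}^s\sum_{j\ge0}\sum_{|k|\le\kappa^j}\sum_m\la f,\tilde\psi^\ell_{j,k,m}\ra\psi^\ell_{j,k,m}.
\]
The partial sums over $j$ converge uniformly. By the Bessel property the series also converges in $L_2(\R^d)$, and the identity extends to all $f\in L_2(\R^d)$ with spectrum in the cone.

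The $d$ cones obtained by interchanging coordinates partition $\R^d$ up to a null set. We thus obtain \eqref{dual} if we cut off the Fourier transform of each dual element to its cone.

It remains to see that the resulting dual is a shearlet system. The cone is given by $|s(\eta)+k|\le\kappa^j$, and $|s(\eta)|<1$ wherever $\theta_\ell(\eta)\ne0$. So nothing changes if $|k|<\kappa^j$. If $|k|=\kappa^j$, the cutoff imposes $\pm s(\eta)_q\le0$ for each $q$ with $k_q=\pm\kappa^j$. It depends only on the face of the cube $[-\kappa^j,\kappa^j]^{d-1}$ whose relative interior contains $k$, and not on $j$. These elements therefore form finitely many boundary families. The terms containing $\phi$ form low-pass families on $\Z^d$.
\end{proof}

\section{Link Nonhomogeneous Shearlet Systems to Homogeneous Ones}

In Sections~3--5 we assume, for a contradiction, that $(\tilde\cS,\cS)$ is a dual pair whose generators all vanish outside $[-L,L]^d$. We call the interior families with axis $1$ \emph{principal}, and we index them by $\ell$.

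Put $Df:=(\det A)^{1/2}f(A\cdot)$, so that $D\psi_{j,k,m}=\psi_{j+1,k,m}$. For $\gamma=(u,v)\in\R\times\R^{d-1}$ let
\[
U_\gamma f(t,x):=f(t-u-v\cdot x,x),\qquad f^\#(\lambda,x):=\int_\R f(t,x)e^{-2\pi i\lambda t}dt.
\]
For $\nu=(\ell,j,m')$ put
\[
g_\nu:=\psi^\ell_{j,0,(0,m')},\qquad\Gamma_\nu:=c_1a^{-j}\Z\times\sigma\kappa^{-j}\Z^{d-1},
\]
with the constants of the family $\ell$. Let $\delta_\nu$ be the density of the lattice $\Gamma_\nu$, and write $j(\nu):=j$. Then $\psi^\ell_{j,k,m}=U_\gamma g_\nu$ with $\gamma=(c_1a^{-j}m_1,-\sigma\kappa^{-j}k)\in\Gamma_\nu$. Define
\begin{equation}\label{Delta}
\Delta_j:=\sum_{j(\nu)=j}\delta_\nu\,g_\nu^\#\,\ol{\tilde g_\nu^\#},\qquad\text{so that}\qquad\Delta_j(\lambda,x)=a^{(d-1)j}\Delta_0(a^{-j}\lambda,b^jx).
\end{equation}

Let $\cD$ be the space of all $f$ such that $\wh f$ is bounded and supported in a set $\{Q^{-1}\le|\xi_1|\le Q,\ |\xi'|\le Q\}$. It is invariant under translations and under every $U_\gamma$. For $f\in\cD$, Parseval's identity gives
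\begin{equation}\label{pars}
\sum_m|\la f,\psi_{j,k,m}\ra|^2=\frac{(\det A)^j}{c_1c_2^{d-1}}\sum_{\alpha\in c_1^{-1}\Z\times c_2^{-1}\Z^{d-1}}\int G(\eta)\ol{G(\eta+\alpha)}\,d\eta,
\end{equation}
where $G(\eta):=\wh f(M_{j,k}^\tp\eta)\ol{\wh\psi(\eta)}$. Translating $f$ by $z$ multiplies the term with index $\alpha$ by $e^{2\pi iz\cdot M_{j,k}^\tp\alpha}$. A polarized version holds for the pair $\psi,\tilde\psi$.

\begin{lemma}\label{lem:est}
For $f\in\cD$ there is $C$ such that, for all $j\in\Z$ and $\gamma\in\R^d$,
\[
\sum_{k\in\Z^{d-1}}\sup_z\sum_m|\la(U_\gamma f)(\cdot-z),\psi_{j,k,m}\ra|^2\le C\int_{Q^{-1}\le a^j|\eta_1|\le Q}(1+|\eta_1|^{-d})|\wh\psi(\eta)|^2d\eta.
\]
\end{lemma}

\begin{proof}
The function $G$ in \eqref{pars} is now supported in
\[
E_k:=\{Q^{-1}\le a^j|\eta_1|\le Q,\ \ |\eta'+(\sigma k+\kappa^jv)\eta_1|\le Qb^{-j}\}.
\]
So $O((1+a^{-j})(1+b^{-j})^{d-1})$ indices $\alpha$ contribute, and each integral is at most $C\int_{E_k}|\wh\psi|^2$. A point lies in $O((1+\kappa^j)^{d-1})$ of the sets $E_k$. The product of these two counts with $(\det A)^j$ is $O(1+a^{jd})$.
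\end{proof}

For $f\in\cD$, the function
\[
w_j(\gamma):=\sum_{\ell,k,m}\la U_\gamma f,\tilde\psi^\ell_{j,k,m}\ra\la\psi^\ell_{j,k,m},U_\gamma f\ra,
\]
where $k$ runs over all of $\Z^{d-1}$, is a finite sum of periodic functions. Its mean value is
\begin{equation}\label{mean}
\sum_{j(\nu)=j}\delta_\nu\int_{\R^d}\la f,U_\gamma\tilde g_\nu\ra\la U_\gamma g_\nu,f\ra\,d\gamma=\iint|f^\#|^2\,|\lambda|^{1-d}\Delta_j\,d\lambda\,dx.
\end{equation}
Indeed, $(U_\gamma g)^\#=e^{-2\pi i(u\lambda+v\cdot\mu)}g^\#$ with $\mu=\lambda x$, so this is Plancherel's theorem in the variables $(\lambda,\mu)$. The same formula holds for a single family paired with itself. Below we use $\beta_0(x):=\prod_p(\sin x_p)/x_p$.

\begin{lemma}\label{lem:moment}
Every generator $\psi$ of an interior family of $\cS$ or $\tilde\cS$ satisfies \eqref{adm}, and
\begin{equation}\label{moment}
|\psi^\#(\lambda,x)|\le C|\lambda|^{d/2}\|\psi(\cdot,x)\|_{L_2(\R)}\qquad\text{for $|\lambda|\le1$ and a.e.\ $x$.}
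\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take the axis to be $1$, and we may assume $\psi\ne0$. Every finite set of functions $\psi_{j,k,m}$ is mapped into the family by some $D^J$. So the set of all of them is a Bessel sequence. Hence the means \eqref{mean} for the pair $(\psi,\psi)$ are summable in $j$.

Take $f^\#=1_{[1,2]}(\lambda)\beta_0(x)$. Let $n$ be the order of vanishing at $0$ of the entire function $\lambda\mapsto\psi^\#(\lambda,\cdot)\in L_2(\R^{d-1})$. For large $j$, the $j$th mean is at least a positive multiple of $a^{j(d-1-2n)}$. Thus $2n\ge d$, which gives both claims.
\end{proof}

\begin{prop}\label{prop:cald}
We have $\sum_{j\in\Z}\Delta_j(\lambda,x)=|\lambda|^{d-1}$ almost everywhere, with absolute convergence.
\end{prop}

\begin{proof}
Let $f\in\cD$ and $f_z:=f(\cdot-z)$. Define
\[
w(z):=\sum_\ell\sum_{j\in\Z}\sum_{k\in\Z^{d-1}}\sum_m\la f_z,\tilde\psi^\ell_{j,k,m}\ra\la\psi^\ell_{j,k,m},f_z\ra.
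\]
By \eqref{pars} and Lemmas~\ref{lem:est} and~\ref{lem:moment}, $w$ is a uniform limit of trigonometric polynomials. Apply \eqref{dual} with $f_1=f_2=D^Jf_z$, and let $J\to\infty$.

The shifted index sets $\{(j,k):j\ge-J,\ k\in I_{J+j}\}$ exhaust $\Z\times\Z^{d-1}$ for a principal family. For a boundary family they eventually avoid every finite set. By Lemma~\ref{lem:est}, the families with axis $1$ therefore contribute $w(z)+o(1)$, uniformly in $z$.

For a family with axis $p\ne1$, consider the mean over $z$ of $\sum_g|\la D^Jf_z,g\ra|^2$. For fixed $J$, only finitely many terms with $\alpha\ne0$ occur in \eqref{pars}, so the mean is the sum of the terms with $\alpha=0$. Since $|k|\le C\kappa^j$, for large $J$ the function $G$ at level $j$ is supported in a set
\[
E'_j=\{|\eta_1|\le Qb^Ja^{-j},\ \ |\eta_p|\asymp a^Jb^{-j}\}.
\]
These sets have bounded overlap. The mean is therefore at most
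\[
C\sum_j\kappa^{(d-1)j}(\det A)^{j-J}\int_{E'_j}|\wh\psi|^2=C\kappa^{-J}\sum_j(a^jb^{-J})^d\int_{E'_j}|\wh\psi|^2\le C'\kappa^{-J}\int|\eta_1|^{-d}|\wh\psi|^2.
\]
For a low-pass family the corresponding mean is $O((\det A)^{-J})$. The same bounds hold for $\tilde\cS$.

Consequently the almost periodic function $|w-\|f\|^2|$ has mean zero, so it vanishes identically. In particular $w(0)=\|f\|^2$ for all $f\in\cD$.

Applying this to $U_\gamma f$ gives $\sum_jw_j(\gamma)=\|f\|^2$, and the series converges uniformly by Lemma~\ref{lem:est}. Formula \eqref{mean} for the pairs $(\psi^\ell,\psi^\ell)$ and $(\tilde\psi^\ell,\tilde\psi^\ell)$ shows that $|f^\#|^2|\lambda|^{1-d}\sum_j|\Delta_j|$ is integrable. Taking means and polarizing, we get
\[
\iint f_1^\#\,\ol{f_2^\#}\,\Big(|\lambda|^{1-d}\sum_j\Delta_j-1\Big)d\lambda\,dx=0,\qquad f_1,f_2\in\cD.
\]
Take $f_1^\#=1_{[1/Q,Q]}(|\lambda|)\beta_0(x)$, and let $f_2^\#$ be $f_1^\#$ times an arbitrary character. The claim follows from the uniqueness theorem for Fourier transforms.
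\end{proof}

\section{A Rank Bound for Compactly Supported Dual Pairs}

Let $\Bbbk\subset\R$ be the countable field generated by the constants $\sigma,c_1,c_2$ of all the families, and let $\Gamma:=\Bbbk^d$. For $\gamma=(u,v)\in\Gamma$ put $e_\gamma(\lambda,x):=e^{-2\pi i\lambda(u+v\cdot x)}$. These functions span an integral domain $\cR$. Let $\cF$ be its field of fractions. Tensor products in this section are taken over $\cF$.

Call $x$ \emph{generic} if $1,x_1,\dots,x_{d-1}$ are linearly independent over $\Bbbk$. For such $x$, the meromorphic functions of $\lambda\in\C$ form a vector space $\cV_x$ over $\cF$. We choose representatives of the generators whose slices $\psi(\cdot,x)$ are all square integrable. We extend $g_\nu^\#(\cdot,x)$ and $\ol{\tilde g_\nu^\#}(\cdot,x)$ from the real line to entire functions.

For $g\in\cS$ of level $j$, the supports of $g$ and $\tilde g$ lie in a common set of diameter $O(b^{-j})$. So the kernel
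\[
K^J(z,z'):=\sum_{g\in\cS}(D^{-J}g)(z)\,\ol{(D^{-J}\tilde g)(z')}
\]
is a locally finite sum off the diagonal. By \eqref{dual}, it vanishes there almost everywhere.

Call $(x,y)$ \emph{good} if $x\ne y$, both points are generic, and
\[
K^J(t,x+h;\,t',y+h)=0\quad\text{for a.e.\ $(t,t')$, all $J\ge0$ and all $h\in\Bbbk^{d-1}$.}
\]
Almost every pair is good. Let $X,Y\subset[-1,1]^{d-1}$ be finite sets such that all pairs in $X\times Y$ are good. Define
\[
\tau(X,Y):=\sum_{j(\nu)\ge0}\delta_\nu\,\big(g_\nu^\#(\cdot,x)\big)_{x\in X}\otimes\big(\ol{\tilde g_\nu^\#}(\cdot,y)\big)_{y\in Y}\ \in\ \Big(\bigoplus_{x\in X}\cV_x\Big)\otimes\Big(\bigoplus_{y\in Y}\cV_y\Big).
\]
This sum is finite, but its number of terms grows as $X$ and $Y$ approach each other. The next result plays the role of the finite generation hypothesis in \cite{han17}.

\begin{prop}\label{prop:rank}
The rank of $\tau(X,Y)$ over $\cF$ is bounded independently of $X$ and $Y$.
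\end{prop}

\begin{proof}
Fix $X$ and $Y$. Choose $n\ge0$ so large that levels above $n$ do not contribute to $\tau(X,Y)$. We also require that levels above $J+n$ do not contribute to $K^J$ when $|x-y|\ge\operatorname{dist}(X,Y)$.

Let $N$ be a large integer, to be fixed in Step~4. Put $R:=\kappa^J$ and let $J\to\infty$. Constants written $C_X$ are independent of $N$ and $J$. The $O$ and $o$ terms may depend on $N$. Let $\cN$ be the finite set of all $\nu$ with $-N\le j\le n$ and $|c_2m'|\le L+b^j$. The other $g_\nu,\tilde g_\nu$ of these levels vanish for $|x|\le1$.

\smallskip
\emph{Step 1: Banded matrices.}
For each $x\in X$, choose a basis of the $\cF$-span of $\{g_\nu^\#(\cdot,x):\nu\in\cN\}$ in which these functions have coordinates in $\cR$. Stack the coordinates for all $x\in X$ into a column vector $w_\nu=\sum_{\alpha\in\Gamma}w_\nu(\alpha)e_\alpha$. Define $\tilde w_\nu$ in the same way from $\ol{\tilde g_\nu^\#}$ and $Y$. Then
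\begin{equation}\label{coord}
\rank\tau(X,Y)=\rank\sum_{\nu\in\cN,\ j(\nu)\ge0}\delta_\nu w_\nu\tilde w_\nu^\tp.
\end{equation}
Define complex block matrices indexed by $\Gamma\times\Gamma$ by
\[
T_\nu(\alpha,\alpha'):=\sum_{\gamma\in\Gamma_\nu}w_\nu(\alpha-\gamma)\,\tilde w_\nu(\gamma-\alpha')^\tp,\qquad(V_\gamma T)(\alpha,\alpha'):=T(\alpha-\gamma,\alpha'-\gamma).
\]
There is a finite set $\Sigma$ such that the nonzero rows and columns of $T_\nu$ have indices in $\Gamma_\nu+\Sigma$.

Fix $0<\varepsilon<1/(2d)$ such that $\sigma\kappa^{-j}K_j\ge2\varepsilon$ for all principal families and all large $j$. Put $\Omega:=\Gamma\cap[-\varepsilon R,\varepsilon R]^d$. For a finite linear combination $T$ of matrices $V_\gamma T_\nu$, let
\[
\varrho(T):=\limsup_{J\to\infty}(2\varepsilon R)^{-d}\rank(T|_{\Omega\times\Omega}).
\]
Then $\varrho$ is subadditive and invariant under each $V_\gamma$, and $\varrho(T_\nu)\le\delta_\nu$.

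Suppose that such a $T$ is invariant under a lattice $\Gamma'\subset\Gamma$ of density $\delta'$. Its nonzero rows and columns lie in finitely many cosets $\alpha_q+\Gamma'$. So $T$ is a block Toeplitz matrix with the symbol
\[
P_{qq'}:=\sum_{\gamma\in\Gamma'}T(\alpha_q+\gamma,\alpha_{q'})e_\gamma.
\]
If $P$ has $r$ columns that are independent over $\cF$, their $\Gamma'$-translates are linearly independent, finitely supported columns of $T$. Hence $\varrho(T)\ge\delta'\rank P$.

If $T$ is a sum of matrices $T_\nu$, we compute the mean per unit volume of $\sum_{\alpha'}T(\alpha,\alpha')e_{\alpha-\alpha'}$ in two ways. This gives $\sum\delta_\nu w_\nu\tilde w_\nu^\tp=\delta'\sum_{q,q'}e_{\alpha_q}P_{qq'}e_{-\alpha_{q'}}$, where the first sum is over the same indices $\nu$. Therefore, for $\Gamma'$-invariant $T$,
\begin{equation}\label{toep}
T\ne0\ \Longrightarrow\ \varrho(T)\ge\delta',\qquad\quad
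T=\sum T_\nu\ \Longrightarrow\ \varrho(T)\ge\delta'\rank\sum\delta_\nu w_\nu\tilde w_\nu^\tp.
\end{equation}

\smallskip
\emph{Step 2: Removing the other cones.}
For a kernel $K$, let $\rk K$ be the rank of its restriction to $([-R,R]\times X)\times([-R,R]\times Y)$. Define
\begin{align*}
(S_hK)(t,x;t',y)&:=K(t,x+h;\,t',y+h),\\
(V_{(u,v)}K)(t,x;t',y)&:=K(t-u-v\cdot x,x;\,t'-u-v\cdot y,y).
\end{align*}
The operators $V_\gamma$ commute with each other, and $V_{(u+v\cdot h,v)}S_h=S_hV_{(u,v)}$.

For $|x-y|\ge\operatorname{dist}(X,Y)$ write
\[
K^J=\sum_\ell K_\ell+\sum_\mu K'_\mu+E.
\]
Here $K_\ell$ collects the levels from $J-N$ to $J+n$ of the principal family $\ell$. The kernels $K'_\mu$ do the same for the other interior families. The kernel $E$ contains the remaining terms of level at most $J+n$.

Consider any family, a level $J+j$ and a fixed shear. Only $O(1+a^jR)$ of the functions $D^{-J}g$ meet a given segment $[-2R,2R]\times\{x\}$, because $\|M_{J+j,k}\|=O(a^{J+j})$. There are $O((\kappa^jR)^{d-1})$ shears at this level. The constants in these two bounds are independent of $N$ and $j$. Sum over $j<-N$, and use the bound on $\#I_j$ for the boundary families at the remaining levels. For bounded $\gamma$ and $h$ we obtain
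\begin{equation}\label{err}
\rk(V_\gamma S_hE)\le C_X\kappa^{-N}R^d+o(R^d).
\end{equation}

Let the family $\mu$ have axis $p\ge2$. After rescaling by $D^{-J}$, its level $J+j$ is invariant under translation by $c_1a^{-j}/R$ along the $p$th axis. Since $a$ is rational, $(1-S_{h_\mu})K'_\mu=0$ for some $h_\mu\in\Bbbk^{d-1}$ such that $Rh_\mu$ is a positive multiple of a coordinate vector and is independent of $J$. Expand
\[
\prod_\mu(1-S_{h_\mu})=1+\sum_{h\in H}\pm S_h,
\]
where $H$ is the list of the nonempty subset sums of the $h_\mu$.

Since $\kappa$ is rational, for each $\ell$ we can choose $v_\ell$, with positive entries, in all the lattices $\sigma\kappa^{-j}\Z^{d-1}$ with $-N\le j\le n$. The operator $V_{(0,v_\ell)}$ shifts the shear index in $K_\ell$ by a bounded amount. So $(1-V_{(0,v_\ell)})K_\ell$ involves only $O(R^{d-2})$ shears. For bounded $\gamma$ it follows that
\begin{equation}\label{edge}
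\rk\big(V_\gamma(1-V_{(v_\ell\cdot h,v_\ell)})S_hK_\ell\big)=\rk\big(V_\gamma S_h(1-V_{(0,v_\ell)})K_\ell\big)=O(R^{d-1}).
\end{equation}
Put $W:=\prod_{h\in H}\prod_\ell(1-V_{(v_\ell\cdot h,v_\ell)})$. The number of factors depends only on the number of families. Apply $W\prod_\mu(1-S_{h_\mu})$ to $K^J$. The result vanishes on our lines, since the pairs in $X\times Y$ are good. By \eqref{err} and \eqref{edge},
\begin{equation}\label{small}
\rk\Big(W\sum_\ell K_\ell\Big)\le C_X\kappa^{-N}R^d+o(R^d).
\end{equation}
Note that $W=1+\sum\pm V_\gamma$. The first coordinate of each $\gamma$ in this sum is positive and tends to $0$ as $J\to\infty$. Its other coordinates do not depend on $J$.

\smallskip
\emph{Step 3: Passing to coordinates.}
Put $T:=\sum_{\nu\in\cN}T_\nu$. On our lines, the kernel in \eqref{small} is a signed sum of terms $U_\gamma g_\nu(z)\ol{U_\gamma\tilde g_\nu(z')}$ with $\nu\in\cN$. Here $\gamma=(u,v)$ runs through boundedly many cosets of $\Gamma_\nu$. It is restricted only through a range for $v$, which has size $O(R)$ and contains $\{|v|\le2\varepsilon R-O(1)\}$. The matrix $WT$ is the corresponding sum of the matrices $w_\nu(\alpha-\gamma)\tilde w_\nu(\gamma-\alpha')^\tp$, without the restriction on $v$.

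The slices of $U_\gamma g_\nu$ and $U_\gamma\tilde g_\nu$ on the line over $x$ are supported within a fixed distance $L'$ of $t=u+v\cdot x$. Discard the terms for which $|u+v\cdot x|$ is within $L'$ of $R$ for some $x\in X\cup Y$. There are $O(R^{d-1})$ of them. Each slice of a remaining term lies entirely inside or entirely outside $[-R,R]$.

To the restricted kernel we can now apply two $\C$-linear maps. The left map takes the coordinates of Step~1 and keeps the coefficients of $e_\alpha$ with $\alpha\in\Omega$. The right map keeps those of $e_{-\alpha'}$ with $\alpha'\in\Omega$.

If $|u+v\cdot x|\ge R-L'$ for some $x\in X\cup Y$, then $|\gamma|\ge R/d-O(1)$, and the term has no coordinates in $\Omega$. The same holds for the terms excluded by the restriction on $v$. So the image of the restricted kernel is exactly $(WT)|_{\Omega\times\Omega}$. The rank of this matrix therefore satisfies the bound in \eqref{small}.

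As $a$ and $\kappa$ are rational, the commensurability class of $\Gamma_\nu$ depends only on $\ell$. For each class $\cC$, let $T^\cC$ be the sum of the $T_\nu$ in that class. Its nonzero rows lie in the sets $\Gamma_\nu+\Sigma$ with $\nu$ in $\cC$. The nonzero rows of $WT-T^\cC$ lie in sets $\gamma+\Gamma_{\nu'}+\Sigma$ of two types.
\begin{itemize}
\item If $\nu'$ is not in $\cC$, the group $\Gamma_\nu\cap\Gamma_{\nu'}$ has rank less than $d$. The two sets then share $O(R^{d-1})$ points of $\Omega$.
\item If $\nu'$ is in $\cC$, the first coordinate of $\gamma$ is nonzero and tends to $0$. The first coordinates of $\Gamma_\nu+\Gamma_{\nu'}+\Sigma-\Sigma$ form a fixed closed discrete set. So the two sets are disjoint for large $J$.
\end{itemize}
Apart from $O(R^{d-1})$ rows, each nonzero row of $T^\cC|_{\Omega\times\Omega}$ is thus a row of $(WT)|_{\Omega\times\Omega}$. Hence
\begin{equation}\label{class}
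\varrho(T^\cC)\le C_X\kappa^{-N}.
\end{equation}

\smallskip
\emph{Step 4: The fine levels are invariant under a fixed lattice.}
Split $T^\cC=T^++T^-$ into the levels $j\ge0$ and the levels $j<0$. For $j<0$, the number of indices in $\cN$ of level $j$ is bounded, and $\delta_\nu=O((a\kappa^{d-1})^j)$. So $\varrho(T^-)\le C_0$, with $C_0$ independent of $X$, $Y$ and $N$.

Let $\Gamma_\cC$ be the intersection of the level $0$ lattices of the class, and let $\delta_\cC$ be its density. Write $a=p_1/q_1$ and $\kappa=p_2/q_2$ in lowest terms. Then $T^+$ and $T^-$ are invariant under
\[
\Gamma^+:=\operatorname{diag}(q_1,q_2,\dots,q_2)^n\,\Gamma_\cC\qquad\text{and}\qquad\Gamma^-:=\operatorname{diag}(p_1,p_2,\dots,p_2)^N\,\Gamma_\cC,
\]
respectively. By coprimality, $\Gamma^++\Gamma^-=\Gamma_\cC$.

The lattice $\Gamma^+$ does not depend on $N$. We can therefore fix $N$ so that, for every class, $2C_X\kappa^{-N}$ is smaller than $1$ and smaller than the density of $\Gamma^+$. For $\gamma\in\Gamma^-$, the matrix
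\[
V_\gamma T^+-T^+=V_\gamma T^\cC-T^\cC
\]
is $\Gamma^+$-invariant. By \eqref{class} and \eqref{toep}, it is zero. So $T^+$ is invariant under $\Gamma_\cC$.

Moreover, $\varrho(T^+)\le\varrho(T^\cC)+\varrho(T^-)\le1+C_0$. Now \eqref{coord} and \eqref{toep} give
\[
\rank\tau(X,Y)\le(1+C_0)\sum_\cC\delta_\cC^{-1}.\qedhere
\]
\end{proof}

\section{The Refinable Structure and the Proof of Theorem~\ref{thm:no}}

For a cube $B\subset\R^{d-1}$, let $\cV(B)$ be the $\cF$-space of functions $\theta f^\#$ on $\R\times B$, modulo null sets, where $\theta\in\cF$ and $f\in L_2(\R^d)$ has compact support. An element $\Phi\in\cV(B)$ has a slice $\Phi(x)\in\cV_x$ for almost every $x$. For cubes $B,B'$ define
\[
\tau_j:=\sum_{j(\nu)=j}\delta_\nu\,g_\nu^\#\otimes\ol{\tilde g_\nu^\#}\ \in\ \cV(B)\otimes_\cF\cV(B').
\]
When $B=B'$, pointwise multiplication of the two factors is well defined on the tensor product. We call it \emph{contraction}. The contraction of $\tau_j$ is $\Delta_j$.

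\begin{lemma}\label{lem:ae}
If $\pi\in\cV(B)\otimes_\cF\cV(B')$ and $\pi(x,y)=0$ in $\cV_x\otimes_\cF\cV_y$ for almost every $(x,y)$, then $\pi=0$.
\end{lemma}

\begin{proof}
Otherwise write $\pi=\sum_q\Phi_q\otimes\tilde\Phi_q$, with the $\tilde\Phi_q$ linearly independent and $\Phi_1\ne0$. Choose $x$ such that $\Phi_1(x)\ne0$ and $\pi(x,y)=0$ for almost every $y$. Take an $\cF$-linear functional $\alpha$ on $\cV_x$ with $\alpha(\Phi_1(x))\ne0$. Then $\sum_q\alpha(\Phi_q(x))\tilde\Phi_q=0$, a contradiction.
\end{proof}

We now show that all the coarse levels together can be replaced by one finite tensor. This is the analogue of passing from a homogeneous framelet to a refinable vector function.

\begin{prop}\label{prop:ref}
There exist an open cube $U$ centered at $0$ and $\pi\in\cV(U)\otimes_\cF\cV(U)$ such that
\begin{enumerate}
\item[(i)] $\pi=-\sum_{j\ge0}\tau_j$ on $B\times B'$ for all cubes $B,B'\subset U$ at positive distance, where the sum is finite;
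\item[(ii)] the contraction $\Pi$ of $\pi$ equals $\sum_{j<0}\Delta_j$ almost everywhere on $\R\times U$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the pairs $(X,Y)$ of Section~4 with two additional properties: each $x\in X$ forms a good pair with almost every $y$, and each $y\in Y$ forms a good pair with almost every $x$. By Proposition~\ref{prop:rank}, we can choose one for which $r:=\rank\tau(X,Y)$ is maximal. There are functionals $\alpha_1,\dots,\alpha_r$ and $\tilde\alpha_1,\dots,\tilde\alpha_r$ for which the matrix $((\alpha_q\otimes\tilde\alpha_{q'})\tau(X,Y))_{q,q'}$ is the identity.

As $0$ is not generic, we can choose $U\subset[-1,1]^{d-1}$ at positive distance from $X\cup Y$. For $x,y\in U$ put
\[
\Phi_q(x):=(\mathrm{id}\otimes\tilde\alpha_q)\tau(\{x\},Y),\qquad\tilde\Phi_q(y):=(\alpha_q\otimes\mathrm{id})\tau(X,\{y\}).
\]
These are finite $\cF$-linear combinations of the $g_\nu^\#$ and of the $\ol{\tilde g_\nu^\#}$, with coefficients independent of $x$ and $y$. So they belong to $\cV(U)$.

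For almost every $(x,y)\in U^2$, the pair $(X\cup\{x\},Y\cup\{y\})$ is of the kind considered. Its tensor has rank at most $r$, so the Schur complement of the identity block vanishes:
\[
\sum_{j\ge0}\tau_j(x,y)=\sum_{q=1}^r\Phi_q(x)\otimes\tilde\Phi_q(y).
\]
Put $\pi:=-\sum_q\Phi_q\otimes\tilde\Phi_q$. Lemma~\ref{lem:ae} gives (i).

The substitution $(\lambda,x)\mapsto(\lambda/a,bx)$ induces an automorphism of $\cF$. Applying it to both factors and multiplying by $a^{d-1}$ therefore defines a map $\mathsf E$ on tensors, and $\mathsf E\tau_j=\tau_{j+1}$. The tensor $\mathsf E\pi-\pi-\tau_0$ vanishes at almost every $(x,y)\in(U/b)^2$. By Lemma~\ref{lem:ae}, we obtain the refinement relation
\[
\mathsf E\pi=\pi+\tau_0\qquad\text{on }(U/b)^2.
\]
Contracting it and iterating with the help of \eqref{Delta} gives, on $\R\times U$,
\[
\Pi=\sum_{j=-n}^{-1}\Delta_j+\Pi_n,\qquad\Pi_n(\lambda,x):=a^{-(d-1)n}\Pi(a^n\lambda,b^{-n}x).
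\]
By Proposition~\ref{prop:cald}, $\Pi_n$ converges almost everywhere. We must show that the limit is zero.

Clearing denominators, choose a nonzero $\theta=\sum_\gamma\theta_\gamma e_\gamma\in\cR$ with $\theta\Pi\in L_1(\R\times U)$. Put $\theta^{(n)}(\lambda,x):=\theta(a^n\lambda,b^{-n}x)$. A change of variables gives $\|\theta^{(n)}\Pi_n\|_{L_1(\R\times U)}=O((a\kappa^{d-1})^{-n})$. Hence $\theta^{(n)}\Pi_n\to0$ almost everywhere.

If $\lim\Pi_n\ne0$ on a set of positive measure, then the uniformly bounded functions $\theta^{(n)}$ tend to $0$ there. In the variables $(\lambda,\mu)=(\lambda,\lambda x)$ we have
\[
\theta^{(n)}=\sum_{\gamma=(u,v)}\theta_\gamma e^{-2\pi i(a^nu\lambda+\kappa^nv\cdot\mu)}.
\]
By the Riemann--Lebesgue lemma, the average of $|\theta^{(n)}|^2$ over any set of finite positive measure tends to $\sum|\theta_\gamma|^2>0$. This contradiction proves (ii).
\end{proof}

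\begin{proof}[Proof of Theorem~\ref{thm:no}]
By \eqref{moment}, $|\Delta_0(\lambda,x)|\le|\lambda|^d\rho(x)$ for $|\lambda|\le1$, where $\rho$ is a finite sum of periodic locally integrable functions. By \eqref{Delta},
\[
\sum_{j\ge0}|\Delta_j(\lambda,x)|\le|\lambda|^d\sum_{j\ge0}a^{-j}\rho(b^jx),
\]
and the last series is finite for almost every $x$. Propositions~\ref{prop:cald} and~\ref{prop:ref} now give, for almost every $x\in U$,
\begin{equation}\label{lead}
\Pi(\lambda,x)=\lambda^{d-1}+O(\lambda^d)\qquad\text{as }\lambda\to0^+.
\end{equation}

Let $\C(x)$ be the field of rational functions in $x_1,\dots,x_{d-1}$. The space $L_0(B)$ of measurable functions on $B$, modulo null sets, is a vector space over $\C(x)$. Expand everything in Laurent series at $\lambda=0$. Elements of $\cF$ have coefficients in $\C(x)$, and elements of $\cV(B)$ have coefficients in $L_0(B)$. Multiplying the expansions of the two factors therefore gives a well-defined map
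\[
\cV(B)\otimes_\cF\cV(B')\longrightarrow\big(L_0(B)\otimes_{\C(x)}L_0(B')\big)((\lambda)).
\]
It is compatible with restriction to subcubes and with contraction. Let $\pi_{d-1}$ be the coefficient of $\lambda^{d-1}$ in the image of $\pi$. It is a sum of finitely many, say $r$, elementary tensors over $\C(x)$.

Choose cubes $B_0,\dots,B_r\subset U$ at positive distances from each other. By \eqref{moment}, the expansion of each $\tau_j$ contains only powers $\lambda^k$ with $k\ge d$. Proposition~\ref{prop:ref}(i) thus shows that $\pi_{d-1}$ vanishes on $B_q\times B_{q'}$ for $q\ne q'$. By \eqref{lead}, its restriction to $B_q\times B_q$ has contraction $1$, so that restriction is nonzero.

Hence $\pi_{d-1}$ restricts to a block diagonal tensor with $r+1$ nonzero blocks. Its rank is then at least $r+1$, which is impossible.
\end{proof}

We end by showing that the admissibility required of boundary families cannot be omitted.

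\smallskip\noindent\textbf{Example.}
Let $d=2$, $a=4$, $b=2$ and $\sigma=c_1=c_2=1$. The nonhomogeneous tensor product Haar basis for the dilation $A$ has one scaling function and seven wavelets. Compose its elements with the shear $M_{0,1}$. Since $A^jM_{0,1}=M_{j,2^j}$, we obtain a compactly supported orthonormal basis made of one low-pass family and seven families with $I_j=\{2^j\}$. These families meet every requirement on boundary families, except that the wavelet which oscillates only in $x$ violates \eqref{adm}. This basis uses a single direction at all levels.

\end{document}
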